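\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}
\def\ca{\mathsf{ca}}
\def\T{\mathsf{T}}
\def\ad{\operatorname{ad}}
\def\ch{\operatorname{char}}
\def\cok{\operatorname{Coker}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\soc{\operatorname{Soc}}
\def\tr{\operatorname{tr}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}

\begin{document}
\title{Uncomputability of annihilators of cohomology and traces of square-zero matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
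For an equidimensional affine algebra over a perfect field, the cohomology annihilator and the Jacobian ideal have the same radical.
We prove that the cohomology annihilator itself cannot be computed.
Over $\Q$, and over $\F_p$ for every odd prime $p$, no algorithm decides whether a given element of a standard graded Artinian Gorenstein algebra of socle degree three belongs to this ideal.
The problem is also undecidable for isolated singularities of any fixed dimension.
The proof starts from an exact formula: the cohomology annihilator of an Artinian Gorenstein local ring is the annihilator of the traces of all square-zero matrices.
In characteristic two the formula reduces to the annihilator of the kernel of Frobenius, so the restriction on the characteristic is necessary in the Artinian Gorenstein case.
\end{abstract}
\maketitle

\section{Introduction}

In this paper rings are commutative Noetherian and modules are finitely generated, except that the letters $A$ and $B$ denote associative unital algebras which need not be commutative.
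Given a ring $R$, we write $\ca^n(R)$ for the ideal of elements that kill $\Ext^n_R(M,N)$ for all $R$-modules $M$ and $N$.
These ideals form an ascending chain, whose union $\ca(R)$ is the \textit{cohomology annihilator} of Iyengar and Takahashi \cite{IT}.

Up to radical, this ideal is well understood.
It defines the singular locus of a quasi-excellent ring of finite dimension $d$ \cite{DLT,IT}, and Kimura \cite{K} showed that $\ca^{d+1}(R)$ already does so if $R$ is local or has a dualizing complex.
For an equidimensional affine algebra over a perfect field, its radical is that of the Jacobian ideal \cite{IT2,K,W}, and so it can be computed from the defining equations.
The ideal itself has been found only in special cases.
The main one is Esentepe's theorem \cite{E} that it equals the conductor for a reduced complete Gorenstein local ring of dimension one; see \cite{E,E2} for further computations.
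One would like a general description of $\ca(R)$ in terms of the equations of $R$, as the Jacobian ideal provides for the radical.
Our main result says that no effective description exists, even for finite Gorenstein rings.

\begin{thm}[Theorem \ref{undecidable} and Corollary \ref{every dim}]\label{main1}
Let $k$ be either $\Q$ or $\F_p$ with $p$ odd.
\begin{enumerate}[\rm(1)]
\item There is no algorithm which, given a standard graded Artinian Gorenstein $k$-algebra $R$ of socle degree three and an element $r\in R_2$, decides whether $r\in\ca(R)$.
\item For each fixed $d\ge1$, membership in $\ca(R)$ is undecidable for $d$-dimensional isolated singularities $R=k[[X_1,\dots,X_n]]/I$ given by polynomial equations.
\end{enumerate}
\end{thm}

\noindent
The rings in (1) satisfy $\m^3\subseteq\ca(R)\subseteq\m^2$, where $\m$ is the maximal ideal, so the uncomputable part lies in a single degree.
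Socle degree three is the smallest possible; see Example \ref{examples}.
The next theorem is the starting point of the proof, and it shows that (1) fails for $p=2$.

\begin{thm}[Theorem \ref{formula} and Corollary \ref{char2}]\label{main2}
Let $R$ be an Artinian Gorenstein local ring. Then
$$
\ca(R)=\{r\in R\mid r\tr X=0\text{ for every square matrix $X$ over $R$ with }X^2=0\}.
$$
If $2=0$ in $R$, then $\ca(R)$ is the annihilator of the ideal $\{x\in R\mid x^2=0\}$.
\end{thm}

Outside characteristic two, this formula is as complicated as it can be.
It expresses the existence of finite-dimensional modules over an arbitrary finitely presented algebra.
For a homomorphism from a ring $\Lambda$ to a field $K$, we indicate the base change $-\otimes_\Lambda K$ by a subscript $K$.

\begin{thm}[Theorem \ref{universal}]\label{main3}
Let $\Lambda$ be a ring.
From a finite presentation of a $\Lambda$-algebra $B$ one can write down a commutative $\Lambda$-algebra $R$, free of finite rank, and an element $r\in R$ with the following property.
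For every field $K$ over $\Lambda$ with $\ch K\ne2$, the ring $R_K$ is Artinian Gorenstein local, and
$$
r\in\ca(R_K)\iff B_K\text{ has no nonzero finite-dimensional module}.
$$
\end{thm}

\noindent
Theorem \ref{main1}(1) follows from this construction and a theorem of Bridson and Wilton \cite{BW}.
Theorem \ref{main3} also shows how badly $\ca(R)$ varies in finite flat families.
In a one-parameter family, the integer parameters at which a given element fails to be a cohomology annihilator can form any recursively enumerable set.
Over $\Z$, an element can be a cohomology annihilator in characteristic zero and fail to be one modulo every prime; see Corollary \ref{families}.

Several ideas come from earlier work.
The first formula in Theorem \ref{main2} is a matrix form of Auslander--Reiten duality \cite{ARS}.
Rings with $\m^3=0$, and their Gorenstein trivial extensions, have long been used to transfer noncommutative phenomena to Poincar\'e series \cite{AG,Bo}, and Anick \cite{A} obtained undecidability results for Hilbert series.
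Those results concern the dimensions of the graded pieces of a Koszul dual algebra.
Here we must control all of its ungraded finite-dimensional modules, while commutativity of $R$ allows only relations made of anticommutators.
We do this with a system of equations modeled on the Steinberg-type presentations of root-graded Lie algebras and superalgebras \cite{BM,MZ}, combined with a trace argument.

Section 2 contains the proof of Theorem \ref{main2}.
In Section 3 we encode a finitely presented algebra by anticommutator equations.
Section 4 turns these equations into a Gorenstein ring, proves Theorems \ref{main1} and \ref{main3}, and ends with a question that we leave open.

\section{Cohomology annihilators of Artinian Gorenstein rings}

The aim of this section is to remove modules from the definition of $\ca(R)$ when $R$ is Artinian and Gorenstein.
We begin with terminology.

\begin{dfn}
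Let $R$ be a ring.

(1) An element $r\in R$ \textit{stably annihilates} an $R$-module $M$ if multiplication by $r$ on $M$ factors through a free module.

(2) We denote by $\T(R)$ the set of traces of square matrices $X$ over $R$, of all sizes, such that $X^2=0$.
This set is an ideal, as one sees by taking block sums and scalar multiples.
\end{dfn}

Let $\pi:F\to M$ be a surjection from a free module.
It is standard that $r$ stably annihilates $M$ if and only if $r\cdot\mathrm{id}_M$ lifts along $\pi$, if and only if $r\Ext^1_R(M,-)=0$.
Thus $r\in\ca^{n+1}(R)$ exactly when $r$ stably annihilates all $n$-th syzygies.
Over an Artinian Gorenstein ring every module is an $n$-th syzygy for every $n$, and therefore $\ca(R)=\ca^1(R)$.

\begin{thm}\label{formula}
If $R$ is an Artinian Gorenstein local ring, then $\ca(R)=(0:_R\T(R))$.
\end{thm}

\begin{proof}
Let $r\in\ca(R)$, and let $X$ be an $n\times n$ matrix with $X^2=0$.
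Let $\pi:R^n\to M=\cok X$ be the projection, and choose $h:M\to R^n$ with $\pi h=r\cdot\mathrm{id}_M$.
The image of $r\cdot1-h\pi$ lies in the image of $X$, so $r\cdot1=h\pi+XG$ for some matrix $G$.
As $\pi X=0$, we get $rX=XGX$.
Hence $r\tr X=\tr(GX^2)=0$.

Conversely, suppose that $r\T(R)=0$.
Let $M$ be the cokernel of an $n\times m$ matrix $P$.
Equip $\mathrm{M}_n(R)$ with the perfect symmetric pairing $(Y,Z)\mapsto\tr(YZ)$.
Since $R$ is self-injective, every submodule $N$ of $\mathrm{M}_n(R)$ satisfies $N^{\perp\perp}=N$.
Consider
$$
N_1=\{H\in\mathrm{M}_n(R)\mid HP=0\},\qquad N_2=\{PG\mid G\in\mathrm{M}_{m\times n}(R)\}.
$$
We have $N_2^\perp=N_1$, whence $N_1^\perp=N_2$ and $(N_1\cap N_2)^\perp=N_1+N_2$.
If $Y=PG$ lies in $N_1\cap N_2$, then $Y^2=(YP)G=0$, and so $r\tr Y=0$.
This shows that $r\cdot1\in(N_1\cap N_2)^\perp$, that is, $r\cdot1=H+PG$ with $HP=0$.
The matrix $H$ induces a map $M\to R^n$ which lifts $r\cdot\mathrm{id}_M$.
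Thus $r$ stably annihilates $M$.
\end{proof}

In characteristic two, matrices of size one suffice.

\begin{cor}\label{char2}
Let $R$ be an Artinian Gorenstein local ring in which $2=0$.
Then $\T(R)=\{x\in R\mid x^2=0\}$, and $\ca(R)$ is the annihilator of this ideal.
In particular, if $R$ is finite, then $\ca(R)$ can be computed by linear algebra over $\F_2$.
\end{cor}

\begin{proof}
Every square matrix $X$ over $R$ satisfies $(\tr X)^2=\tr(X^2)$.
This gives one inclusion, and $1\times1$ matrices give the other.
The last assertion holds because $x\mapsto x^2$ is $\F_2$-linear.
\end{proof}

For graded rings, the degree just below the socle is governed by matrices of linear forms.

\begin{cor}\label{linear}
Let $R=R_0\oplus\cdots\oplus R_\sigma$ be a graded Artinian Gorenstein ring, where $R_0$ is a field and $\sigma\ge2$.
An element $r\in R_{\sigma-1}$ lies in $\ca(R)$ if and only if $r\tr X=0$ for every square-zero matrix $X$ with entries in $R_1$.
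\end{cor}

\begin{proof}
The condition is necessary by Theorem \ref{formula}.
Assume that it holds, and let $X$ be any square-zero $n\times n$ matrix over $R$.
We prove $r\tr X=0$ by induction on $n$.
Let $\m$ be the maximal ideal.

Suppose that $Xv\notin\m R^n$ for some $v\in R^n$.
Since $X^2=0$, the vectors $v$ and $Xv$ are linearly independent modulo $\m$.
They span a free direct summand which is stable under $X$ and on which $X$ has trace zero.
The map induced on the quotient is given by a smaller square-zero matrix with the same trace as $X$, so the induction hypothesis applies.

Otherwise $X=X_1+\cdots+X_\sigma$, where $X_j$ has entries in $R_j$.
Then $X_1^2=0$, and $r\tr X=r\tr X_1=0$.
\end{proof}

\begin{ex}\label{examples}
(1) Let $k$ have characteristic two, and put $R=k[x_1,\dots,x_n]/(x_1^{a_1},\dots,x_n^{a_n})$.
Then $\T(R)$ is generated by the elements $x_i^{\lceil a_i/2\rceil}$.
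Hence $\ca(R)$ is the principal ideal generated by $\prod_ix_i^{\lfloor a_i/2\rfloor}$.

(2) Let $(R,\m)$ be a standard graded Artinian Gorenstein algebra over a field $k$ with $\ch k\ne2$.
If the socle degree is one, or if $R=k[x]/(x^3)$, then $\T(R)=\soc R$ and $\ca(R)=\m$ by Corollary \ref{linear} and Theorem \ref{formula}.
Suppose that the socle degree is two and $\dim_kR_1\ge2$.
Choose a basis $x_1,\dots,x_n$ of $R_1$ which is orthogonal for the pairing $R_1\times R_1\to R_2$.
For $i\ne j$ we have $x_i^2=-cx_j^2$ with $c\in k$, and the matrix
$$
\begin{pmatrix}x_i&cx_j\\x_j&x_i\end{pmatrix}
$$
has square zero and trace $2x_i$.
Therefore $\T(R)=\m$ and $\ca(R)=\m^2$.
So $\ca(R)$ is computable in socle degree at most two.

(3) If the socle degree of a standard graded Artinian Gorenstein algebra $(R,\m)$ is three, then $\m^2\subseteq\T(R)\subseteq\m$.
It follows that $\m^3\subseteq\ca(R)\subseteq\m^2$.
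\end{ex}

\section{Symmetric quadratic equations and finite-dimensional modules}

For a matrix of linear forms over a commutative graded ring, the condition $X^2=0$ is a system of equations on the coefficient matrices.
This section shows that such systems can detect the finite-dimensional modules over any finitely presented algebra.
We write $\{\varphi,\psi\}=\varphi\psi+\psi\varphi$.

\begin{dfn}\label{system}
A \textit{symmetric quadratic system} over a ring $\Lambda$ is a finite family of equations
$$
\sum_{a,b}c^\nu_{ab}\,\xi_a\xi_b=0,\qquad c^\nu_{ab}=c^\nu_{ba}\in\Lambda,
$$
indexed by $\nu$, in finitely many noncommuting unknowns $\xi_a$.
A \textit{solution} over a field $K$ over $\Lambda$ is a family of endomorphisms of a finite-dimensional $K$-vector space which satisfies the equations.
\end{dfn}

Such a system usually has many solutions for trivial reasons.
Indeed, let $\ch K\ne2$, and let $(\gamma_{ab})$ be a symmetric matrix with $\sum_{a,b}c^\nu_{ab}\gamma_{ab}=0$ for all $\nu$.
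Then every module over the Clifford algebra defined by $\{\xi_a,\xi_b\}=2\gamma_{ab}$ gives a solution.
So we cannot hope to exclude unwanted solutions, and we shall instead force one trace to vanish on them.

Fix a finitely presented $\Lambda$-algebra $B=\Lambda\langle z_1,\dots,z_n\rangle/(b_1,\dots,b_h)$.
By introducing new generators for subwords, we may assume that each $b_j$ has degree at most two.
Put $U=\{z_1,\dots,z_n,t,s\}$, where $t$ and $s$ are new letters.
Let $A$ be the quotient of $\Lambda\langle U\rangle$ by the following homogeneous quadratic relations:
\begin{itemize}
\item the polynomials obtained from the $b_j$ by multiplying each term by the power of $t$ that raises its degree to two;
\item $tu-ut$ for all $u\in U$;
\item $s^2-st$.
\end{itemize}

\begin{lem}\label{homogenize}
Let $K$ be a field over $\Lambda$.
\begin{enumerate}[\rm(1)]
\item If $B_K$ has a nonzero finite-dimensional module, then $A_K$ has a finite-dimensional module on which $s$ has trace $1$.
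\item Otherwise, $s$ acts nilpotently on every finite-dimensional $A_K$-module.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On the given module, let $t$ act as the identity and $s$ as an idempotent of rank one.

(2) Let $W$ be a finite-dimensional $A_K$-module.
The element $t$ is central, and for large $N$ it acts bijectively on the submodule $t^NW$.
The operators $t^{-1}z_j$ make $t^NW$ a $B_K$-module, so $t^NW=0$.
It remains to note that $s^{N+1}=st^N$.
\end{proof}

The following equations are some of those satisfied by the elements $E_{ij}\otimes u$ of the matrix algebra $\mathrm{M}_3(A)$, where the $E_{ij}$ are the matrix units.

\begin{dfn}\label{sigmaB}
The symmetric quadratic system $\Sigma(B)$ has unknowns $\xi_{ij}(u)$ for $i,j\in\{1,2,3\}$ and $u\in U$.
Its equations are the following, where $u$ and $v$ range over $U$.
\begin{enumerate}[\rm(E1)]
\item $\{\xi_{ij}(u),\xi_{kl}(v)\}=0$ whenever $j\ne k$ and $l\ne i$.
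\item $\{\xi_{ij}(u),\xi_{jl}(v)\}=\{\xi_{ii}(u),\xi_{il}(v)\}$ for all $j$, whenever $i\ne l$.
\item $\sum_{u,v}\rho_{uv}\{\xi_{ii}(u),\xi_{il}(v)\}=0$ whenever $i\ne l$ and $\rho=\sum_{u,v}\rho_{uv}uv$ is one of the listed relations of $A$.
\item $\{\xi_{12}(s),\xi_{21}(s)\}=\xi_{11}(s)^2+\xi_{22}(s)^2$.
\end{enumerate}
\end{dfn}

For the next two lemmas, fix a solution of $\Sigma(B)$ on a finite-dimensional $K$-vector space $V$.
We attach a parity to iterated brackets of the unknowns, as follows.
Each unknown is odd.
We set $[\varphi,\psi]=\{\varphi,\psi\}$ if $\varphi$ and $\psi$ are both odd, and $[\varphi,\psi]=\varphi\psi-\psi\varphi$ otherwise.
The parity of $[\varphi,\psi]$ is the sum of the two parities.
These parities are only labels, and $V$ is not assumed to be graded.
If $\varphi$ and $\psi$ are odd and $\chi$ has either parity, direct expansion gives
\begin{equation}\label{jacobi}
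[\{\varphi,\psi\},\chi]=[\varphi,[\psi,\chi]]+[\psi,[\varphi,\chi]],\qquad
[\varphi,[\varphi,\chi]]=\varphi^2\chi-\chi\varphi^2.
\end{equation}
For $i\ne l$ and a nonempty word $w$ in the alphabet $U$, define $\xi_{il}(w)\in\End_K(V)$ by the recursion
$$
\xi_{il}(uw)=[\xi_{ii}(u),\xi_{il}(w)]\qquad(u\in U).
$$
Its parity is that of the length of $w$.

\begin{lem}\label{steinberg}
Suppose that $\{i,l,m\}=\{1,2,3\}$.
For all $u,v\in U$ and all nonempty words $w$, the following hold.
\begin{enumerate}[\rm(1)]
\item $[\xi_{mm}(v),\xi_{il}(w)]=0$.
\item $\xi_{il}(uw)=[\xi_{im}(u),\xi_{ml}(w)]$.
\item $\xi_{il}(uvw)=[\{\xi_{ii}(u),\xi_{im}(v)\},\xi_{ml}(w)]$.
\end{enumerate}
\end{lem}

\begin{proof}
By (E1), $\xi_{mm}(v)$ anticommutes with $\xi_{ii}(u)$ and $\xi_{il}(u)$ for every $u\in U$.
Thus (1) follows from \eqref{jacobi} by induction on the length of $w$.

When $w$ is a letter, (2) is (E2).
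Assume that (2) holds for a word $w$ and all $u$.
We prove (3) for $w$, and then (2) for $vw$; this completes the induction.
We have
$$
\xi_{il}(uvw)=[\xi_{ii}(u),\xi_{il}(vw)]=[\xi_{ii}(u),[\xi_{im}(v),\xi_{ml}(w)]].
$$
Applying (1) with $i$ and $m$ interchanged gives $[\xi_{ii}(u),\xi_{ml}(w)]=0$.
So (3) follows from \eqref{jacobi}.
Next, (E2) gives $\{\xi_{ii}(u),\xi_{im}(v)\}=\{\xi_{im}(u),\xi_{mm}(v)\}$.
Using (3), \eqref{jacobi} and the induction hypothesis, we obtain
\begin{align*}
\xi_{il}(uvw)&=[\xi_{im}(u),[\xi_{mm}(v),\xi_{ml}(w)]]+[\xi_{mm}(v),[\xi_{im}(u),\xi_{ml}(w)]]\\
&=[\xi_{im}(u),\xi_{ml}(vw)]+[\xi_{mm}(v),\xi_{il}(uw)].
\end{align*}
The last term vanishes by (1).
\end{proof}

The space $V$ need not be a module over $A_K$.
However, Lemma \ref{steinberg} produces such a module out of $\End_K(V)$.

\begin{lem}\label{nilpotent}
Suppose that $B_K$ has no nonzero finite-dimensional module, and let $i\ne l$.
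Then $\xi_{il}(s^N)=0$ for all large $N$.
\end{lem}

\begin{proof}
For a nonempty word $w$, define $\theta(w)\in\End_K(V)\oplus\End_K(V)$ to be $(\xi_{il}(w),0)$ if $w$ has odd length, and $(0,\xi_{il}(w))$ if $w$ has even length.
Let $W$ be the span of all the $\theta(w)$.
Let $u\in U$ act on $\End_K(V)\oplus\End_K(V)$ by
$$
u\cdot(\varphi,\psi)=\bigl(\xi_{ii}(u)\psi-\psi\xi_{ii}(u),\ \xi_{ii}(u)\varphi+\varphi\xi_{ii}(u)\bigr).
$$
Then $u\cdot\theta(w)=\theta(uw)$, so $W$ is a module over the free algebra $K\langle U\rangle$.

Let $\rho=\sum\rho_{uv}uv$ be one of the listed relations of $A$, and let $m$ be the index different from $i$ and $l$.
By Lemma \ref{steinberg}(3) and (E3),
$$
\sum_{u,v}\rho_{uv}\xi_{il}(uvw)=\Bigl[\sum_{u,v}\rho_{uv}\{\xi_{ii}(u),\xi_{im}(v)\},\ \xi_{ml}(w)\Bigr]=0.
$$
Hence $\rho\cdot\theta(w)=0$, and $W$ is a finite-dimensional $A_K$-module.
Lemma \ref{homogenize}(2) now shows that $\theta(s^N)=s^{N-1}\cdot\theta(s)$ vanishes for large $N$.
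\end{proof}

We come to the main result of this section.

\begin{thm}\label{encoding}
Let $K$ be a field over $\Lambda$.
\begin{enumerate}[\rm(1)]
\item If $B_K$ has a nonzero finite-dimensional module, then $\Sigma(B)$ has a solution over $K$ with $\tr\xi_{11}(s)=1$.
\item If $B_K$ has no such module and $\ch K\ne2$, then every solution of $\Sigma(B)$ over $K$ satisfies $\tr\xi_{11}(s)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Take an $A_K$-module $W$ as in Lemma \ref{homogenize}(1), and let $\xi_{ij}(u)$ be the endomorphism $E_{ij}\otimes u$ of $K^3\otimes_KW$.
Then
$$
\{\xi_{ij}(u),\xi_{kl}(v)\}=\delta_{jk}E_{il}\otimes uv+\delta_{li}E_{kj}\otimes vu,
$$
from which (E1)--(E4) follow.
The trace of $E_{11}\otimes s$ is $1$.

(2) Take a solution on a space $V$, and put
$$
e=\xi_{11}(s),\quad f=\xi_{22}(s),\quad p=\xi_{12}(s),\quad q=\xi_{21}(s),\quad g=e-f.
$$
The equations (E1), (E2) and (E4) give
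\begin{equation}\label{efpq}
\{e,f\}=0,\qquad\{g,p\}=\{g,q\}=0,\qquad g^2=e^2+f^2=\{p,q\}.
\end{equation}
Write $\ad(\varphi)\psi=\varphi\psi-\psi\varphi$ for the ordinary commutator.
By \eqref{jacobi} and Lemma \ref{nilpotent}, for large $N$ we have
$$
\ad(e^2)^Np=\xi_{12}(s^{2N+1})=0,\qquad\ad(f^2)^Nq=\xi_{21}(s^{2N+1})=0.
$$
As $g^2$ commutes with $q$, we have $\ad(e^2)q=-\ad(f^2)q$.
As $e^2$ commutes with $f^2$, it follows that $\ad(e^2)^Nq=(-1)^N\ad(f^2)^Nq=0$.
Moreover, $e^2$ commutes with $e$ and $f$.

Recall that if $\ad(\varphi)^N\psi=0$, then $\psi$ preserves both summands of the Fitting decomposition of $\varphi$; see \cite[Chapter II, \S4]{J}.
Hence $V=V'\oplus V''$, where $V'$ and $V''$ are stable under $e,f,p,q$, and $e$ is nilpotent on $V'$ and invertible on $V''$.
The trace of $e$ on $V'$ is zero.
From now on we restrict all four operators to $V''$, where \eqref{efpq} still holds.

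Since $f=-efe^{-1}$ and $\ch K\ne2$, we have $\tr f=0$.
We claim that $\tr g=0$ as well.
The operator $g^2$ commutes with $g$, $p$ and $q$.
Using its Fitting decomposition, it suffices to treat the two cases where $g$ is nilpotent and where $g$ is invertible.
The first case is clear.
In the second, $g=g^{-1}(pq+qp)$ and $pg^{-1}=-g^{-1}p$, so that
$$
\tr g=\tr(g^{-1}pq)+\tr(pg^{-1}q)=0.
$$
We conclude that $\tr e=\tr g+\tr f=0$.
\end{proof}

\section{Uncomputability of cohomology annihilators}

We now pass from equations to Gorenstein rings and deduce the theorems stated in Section 1.

\begin{dfn}\label{ring}
Let $\Sigma$ be a symmetric quadratic system over $\Lambda$, written as in Definition \ref{system}.
Let $C$ be the free $\Lambda$-module with basis $1$, $x_a$, $y_\nu$.
Make it a commutative algebra by
$$
x_ax_b=\sum_\nu c^\nu_{ab}y_\nu,\qquad x_ay_\nu=y_\mu y_\nu=0.
$$
We define $R(\Sigma)$ to be the trivial extension $C\ltimes\Hom_\Lambda(C,\Lambda)$.
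\end{dfn}

Let $1^*,x_a^*,y_\nu^*$ be the dual basis of $\Hom_\Lambda(C,\Lambda)$.
The algebra $R(\Sigma)$ is graded, with $x_a,y_\nu^*$ in degree one, $y_\nu,x_a^*$ in degree two, and $1^*$ in degree three.
Besides the products $x_ax_b$, the only products of basis elements of positive degree that can be nonzero are
\begin{equation}\label{products}
x_by_\nu^*=\sum_ac^\nu_{ab}x_a^*,\qquad x_ax_a^*=y_\nu y_\nu^*=1^*.
\end{equation}

\begin{prop}\label{translate}
Let $K$ be a field over $\Lambda$, and put $R=R(\Sigma)_K$.
\begin{enumerate}[\rm(1)]
\item The ring $R$ is a graded Artinian Gorenstein local ring of socle degree three.
\item One has $x_a^*\in\ca(R)$ if and only if $\tr\xi_a=0$ for every solution of $\Sigma$ over $K$.
\item Suppose that the equations are linearly independent over $K$.
Suppose also that for each $a$ there is $b\ne a$ such that $\{\xi_a,\xi_b\}=0$ is a linear combination of them.
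Then $R$ is standard graded.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{products}, multiplication gives a perfect pairing $R_1\times R_2\to R_3=K1^*$.
So the socle is $R_3$.

(2) A square matrix with entries in $R_1$ has the form $X=\sum_bx_b\xi_b+\sum_\nu y_\nu^*\eta_\nu$, where $\xi_b$ and $\eta_\nu$ are matrices over $K$.
The coefficient of $y_\nu$ in $X^2$ is $\sum_{b,b'}c^\nu_{bb'}\xi_b\xi_{b'}$.
Thus $X^2=0$ implies that $(\xi_b)$ is a solution.
Conversely, every solution gives a square-zero matrix on taking all $\eta_\nu=0$.
Since $x_a^*\tr X=(\tr\xi_a)1^*$, the assertion follows from Corollary \ref{linear}.

(3) By the first hypothesis, the products $x_ax_b$ span the same space as the $y_\nu$.
By the second hypothesis and \eqref{products}, each $x_a^*$ is the product of some $x_b$ with a linear combination of the $y_\nu^*$.
Finally, $1^*=x_ax_a^*$.
\end{proof}

Combining Proposition \ref{translate} with Theorem \ref{encoding} gives the following.

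\begin{thm}\label{universal}
Let $B$ be a finitely presented $\Lambda$-algebra.
Put $R=R(\Sigma(B))$, and let $r\in R_2$ be the element $x_a^*$ attached to the unknown $\xi_a=\xi_{11}(s)$.
Let $K$ be a field over $\Lambda$.
\begin{enumerate}[\rm(1)]
\item If $B_K$ has a nonzero finite-dimensional module, then $r\notin\ca(R_K)$.
\item If $B_K$ has no such module and $\ch K\ne2$, then $r\in\ca(R_K)$.
\end{enumerate}
\end{thm}

We use two results from group theory.
Bridson and Wilton \cite[Theorem A]{BW} proved that no algorithm decides whether a finitely presented group has a nontrivial finite quotient.
Malcev \cite{Mal} proved that a finitely generated group of invertible matrices over a field is residually finite.

\begin{thm}\label{undecidable}
Let $k$ be a field with $\ch k\ne2$.
Consider pairs $(R,r)$, where $R$ is a standard graded Artinian Gorenstein $k$-algebra of socle degree three, given by a multiplication table over the prime field, and $r\in R_2$ is a member of the given basis.
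There is no algorithm which decides, for such a pair, whether $r\in\ca(R)$.
\end{thm}

\begin{proof}
Assume that there is such an algorithm.
We use it to decide whether a finitely presented group $G$, with generators $g_1,\dots,g_n$, has a nontrivial finite quotient.
The abelianization of $G$ can be computed, and if it is nontrivial the answer is yes.
So we may assume that $G$ is perfect.

Let $k_0$ be the prime field of $k$.
Let $B$ be the finitely presented $k_0$-algebra obtained from the group algebra $k_0G$ by adjoining generators $a_1,\dots,a_n$ and the relation
$$
\sum_{i=1}^na_i(g_i-1)=1.
$$
We claim that $B_k$ has a nonzero finite-dimensional module if and only if $G$ has a nontrivial finite quotient.

On such a module some $g_i$ acts nontrivially, so Malcev's theorem yields a nontrivial finite quotient.
Conversely, let $H$ be a nontrivial finite quotient of $G$.
Being perfect, $H$ is not nilpotent, and so it does not act on $kH$ by unipotent triangular matrices.
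Hence there is a nontrivial simple $kH$-module $W$.
It has no nonzero invariant vector, which means that $v\mapsto((g_i-1)v)_i$ is an injection $W\to W^n$.
Let the $a_i$ act as the components of a $k$-linear left inverse.
This makes $W$ a $B_k$-module and proves the claim.

Now write down $\Sigma(B)$, and let $\Sigma$ be a maximal linearly independent subfamily of its equations.
The two systems have the same solutions.
By (E1), each unknown $\xi_{ij}(u)$ anticommutes with $\xi_{mm}(u)$ for $m\notin\{i,j\}$.
Thus $R=R(\Sigma)_k$ is standard graded by Proposition \ref{translate}(3).
Let $r$ be the element attached to $\xi_{11}(s)$.
By the claim, Theorem \ref{encoding} and Proposition \ref{translate}(2), we have $r\notin\ca(R)$ if and only if $G$ has a nontrivial finite quotient.
The pair $(R,r)$ was constructed effectively from the presentation of $G$, so this contradicts the theorem of Bridson and Wilton.
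\end{proof}

In particular, no algorithm produces generators of $\ca(R)$ for finite Gorenstein $\F_p$-algebras with $p$ odd.
Nor is there a computable bound, in terms of the length of $R$, for the least length of a module which is not stably annihilated by a given $r\notin\ca(R)$; such a bound would reduce the problem to a finite search.

Other choices of $B$ describe the behavior in families.
Part (1) below shows that over $\Q$ undecidability already occurs among rings of one fixed length.

\begin{cor}\label{families}
\begin{enumerate}[\rm(1)]
\item Let $S\subseteq\Z$ be recursively enumerable.
There are a finite free $\Z[\tau]$-algebra $R$ with Gorenstein local fibers and an element $r\in R$ such that
$$
S=\{n\in\Z\mid r\notin\ca(R/(\tau-n)R\otimes_\Z\Q)\}.
$$
\item There are a finite free $\Z$-algebra $R$ with Gorenstein local fibers and an element $r\in R$ such that $r\in\ca(R\otimes_\Z\Q)$, while $r\notin\ca(R/pR)$ for every prime $p$.
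\end{enumerate}
\end{cor}

\begin{proof}
(1) By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{D}, there is a polynomial $P\in\Z[\tau,\nu_1,\dots,\nu_m]$ such that $n\in S$ if and only if $P(n,\nu_1,\dots,\nu_m)=0$ has an integer solution.
Replacing each $\nu_i$ by a difference of two variables, we may require the solution to consist of nonzero integers.
Let $B$ be generated over $\Z[\tau]$ by central elements $\nu_1,\dots,\nu_m$ and by $m$ mutually commuting triples $(e_i,f_i,h_i)$, subject to $P(\tau,\nu_1,\dots,\nu_m)=0$ and
\begin{gather*}
h_ie_i-e_ih_i=2e_i,\qquad h_if_i-f_ih_i=-2f_i,\qquad e_if_i-f_ie_i=h_i,\\
\nu_i^2=(h_i+1)^2+4f_ie_i.
\end{gather*}
The right-hand side of the last relation acts as $j^2$ on the $j$-dimensional simple module of $\mathfrak{sl}_2$ in characteristic zero.
Specialize $\tau$ to $n$.
On a finite-dimensional simple module over $\overline{\Q}$, each $\nu_i$ acts as a scalar, which must then be a nonzero integer.
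So the existence of a nonzero finite-dimensional module implies $n\in S$.
Conversely, a solution $(\nu_i)$ in nonzero integers gives a module over $\Q$, namely the tensor product of the simple $\mathfrak{sl}_2$-modules of dimensions $|\nu_i|$.
Apply Theorem \ref{universal}.

(2) Apply Theorem \ref{universal} to $B=\Z\langle x,y\rangle/(yx-xy-1)$.
Taking traces shows that $B_\Q$ has no nonzero finite-dimensional module.
On the other hand, $B_{\F_p}$ acts on $\F_p[x]/(x^p)$, with $y$ acting by differentiation.
\end{proof}

To reach positive dimension we use fiber products.
The splitting of second syzygies in the next proof goes back to Dress and Kr\"amer \cite{DK}.

\begin{prop}\label{fiber}
Let $(R,\m)$ be an Artinian Gorenstein local $k$-algebra with residue field $k$.
Put $R'=R\times_kk[[u_1,\dots,u_d]]$, where $d\ge1$.
Then $R'$ is a $d$-dimensional complete local ring with an isolated singularity.
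For $r\in\m$, the conditions $r\in\ca(R)$, $r\in\ca^3(R')$ and $r\in\ca(R')$ are equivalent.
\end{prop}

\begin{proof}
The maximal ideal of $R'$ is $\m\oplus\n$, where $\n=(u_1,\dots,u_d)$ and $\m\n=0$.
A nonmaximal prime of $R'$ contains the nilpotent ideal $\m$ and does not contain $\n$.
So the localization at such a prime is a localization of $k[[u_1,\dots,u_d]]$.
This proves the first assertion.

Suppose that $r\in\ca(R)$.
Let $\partial:F_1\to F_0$ be a minimal presentation of an $R'$-module $M$.
Its kernel $\Omega^2_{R'}M$ lies in $\m F_1\oplus\n F_1$, and $\partial$ maps the two summands into $\m F_0$ and $\n F_0$, respectively.
Hence $\Omega^2_{R'}M=L\oplus L'$ with $L\subseteq\m F_1$ and $L'\subseteq\n F_1$.
We have $rL'=0$.
The summand $L$ is a module over $R=R'/\n$, so $r\cdot\mathrm{id}_L$ factors as $L\to R^b\to L$ for some $b$.
Since $\soc R$ kills $L$, the first map has its image in $\m^{\oplus b}$, and therefore it lifts to $(R')^b$.
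Thus $r$ stably annihilates $\Omega^2_{R'}M$, which shows that $r\in\ca^3(R')\subseteq\ca(R')$.

Conversely, suppose that $r\in\ca^{n+1}(R')$.
For an $R$-module $N$ minimally generated by $b$ elements, the minimal syzygies satisfy $\Omega_{R'}N\cong\Omega_RN\oplus\n^{\oplus b}$.
By induction, $\Omega^n_RN$ is a direct summand of $\Omega^n_{R'}N$.
So multiplication by $r$ on $\Omega^n_RN$ factors through a free $R'$-module.
As $\n$ kills the target, it factors through a free $R$-module.
Hence $r\in\ca^{n+1}(R)$.
\end{proof}

Polynomial equations for $R'$ can be read off from the multiplication table of $R$.
Theorem \ref{undecidable} and Proposition \ref{fiber} therefore give the remaining part of Theorem \ref{main1}.

\begin{cor}\label{every dim}
Let $k$ be a field with $\ch k\ne2$, and fix $d\ge1$.
No algorithm decides membership in the cohomology annihilator for $d$-dimensional isolated singularities $k[[X_1,\dots,X_n]]/I$, where the generators of $I$ and the element in question are polynomials over the prime field.
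\end{cor}

\begin{rem}
All the rings constructed here are nonreduced, and those of positive dimension have depth zero.
For reduced complete Gorenstein curve singularities the situation is different, since $\ca(R)$ is then the conductor \cite{E}.
We do not know whether the cohomology annihilator is computable for reduced affine $\Q$-algebras, or for normal Gorenstein ones, in dimension at least two.
\end{rem}

\end{document}
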